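\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\calS}{\mathcal S}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\kInt}{\mathrm{kInt}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tp}{\mathrm{tp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
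\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Residue Field Domination in $T$-Convex Fields]
{Residue Field Domination in Power-Bounded $T$-Convex Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend residue field domination from real closed valued fields to
power-bounded $T$-convex structures, in all imaginary sorts. Every set lies in
a maximal base over which types are dominated by the value group and residue
field, and over which forking is determined by these two sorts. For
polynomially bounded $T$, this holds over every maximal base if and only if all
definable abelian extensions of the multiplicative group by the additive group
split definably. For restricted analytic functions we also prove domination
over the value group by the sorts internal to the residue field. Independence
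is forking independence; we show that the statements with \th-independence
already fail for restricted analytic functions.
\end{abstract}
\maketitle

\section{Introduction}

Over a maximal base, the relative position of two algebraically closed valued
fields is governed by their residue fields and value groups, as long as these
are independent. This was proved by Haskell, Hrushovski and Macpherson
\cite[Chapter 12]{HHM2}. Ealy, Haskell and Ma\v{r}\'{i}kov\'{a} \cite{EHM}
obtained the corresponding theorems for real closed valued fields, and proposed
to extend them to power-bounded $T$-convex structures. Later work has treated
henselian fields of residue characteristic zero \cite{EHS,V,CRV}. The method
there is linear algebra with separated bases. It describes the compositum of
two fields, but not its closure under further o-minimal functions, and as far
as we know the $T$-convex case has remained open.

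The answer turns out to depend on a property of definable groups. Call an
o-minimal theory $T$ of fields {\em split} if, in every $R\models T$, every
definable exact sequence of abelian groups
\[
 0\to (R,+)\to G\to (R^{>0},\cdot)\to 1
\]
has a definable homomorphic section. This is a case of the splitting question
of Peterzil and Steinhorn \cite{PS}; Peterzil and Starchenko \cite{PSt} proved
splitting in $\bR_{\an}$ and some of its expansions. Our results are as
follows, with domination understood with respect to forking independence.

\begin{enumerate}[1)]
\item For every power-bounded $T$, each set lies in a maximal base over which
all types are dominated by the value group and residue field, and over which
forking is determined by these sorts. Over an arbitrary maximal base, a type
which does not enlarge the value group is dominated by the residue field
(Corollary~\ref{dom} and Lemma~\ref{bases}).
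\item For polynomially bounded $T$, domination by the value group and residue
field holds over {\em every} maximal base if and only if $T$ is split. The same
is true of the description of forking (Theorem~\ref{criterion}). All reducts of
$\bR_{\an}^{\bR}$ are split, but not all polynomially bounded theories are.
\item For $T=T_{\an}$, a type over a maximal base is dominated over its value
group by the sorts internal to the residue field (Corollary~\ref{dom}).
\item Statements 1) and 2) hold for arbitrary imaginaries
(Theorem~\ref{sorted}).
\end{enumerate}

In \cite{EHM} the residue fields and value groups are only assumed to be
\th-independent. With that weaker hypothesis the domination theorems, and also
the description of \th-forking, are false for $T_{\an}$ over every maximal base
(Theorem~\ref{thorn}). We leave two questions open: whether splitting is
sufficient in 2) when the field of exponents is non-archimedean (it is still
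necessary), and exactly which theories satisfy 3).

\smallskip
Throughout, $T$ is a complete power-bounded o-minimal theory of fields with
field of exponents $F$; it is polynomially bounded when $F$ is archimedean. We
work in a monster model $\R$ of the theory of models of $T$ with a proper
$T$-convex subring $V$ \cite{vdDL}. It has residue field $k$, value group
$\Gamma$ and leading term group $\RV$, with natural maps $\res$, $v$ and $\rv$.
A {\em substructure} is a small elementary substructure $E$ of $\R$. We write
$k_E,\Gamma_E,\RV_E$ for its sorts and $E\langle A\rangle$ for the
substructure generated by $A$ over $E$. It is {\em maximal} if it is
spherically complete. For a collection $\calS$ of sorts,
$\calS(A)=\dcl(A)\cap\calS$. A {\em function over $E$} is one defined over $E$
in the o-minimal language, and $f_i$ denotes the $i$th partial derivative of
$f$. For $X,Y\subseteq\Gamma$ we write $X\approx Y$ if each element of either
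set is at most some element of the other.

\begin{fact}\label{simple}
\cite[Lemma 5.1]{vdDL}, \cite[Section 5]{vdD}, \cite[Chapters 12, 13]{T}; see
also \cite{Fr}. Let $E$ be a substructure, $a\notin E$, and
$v(a-E)=\{v(a-c):c\in E\}$.
\begin{enumerate}[i)]
\item If $v(a-E)$ has no maximum, then $\RV_{E\langle a\rangle}=\RV_E$, and
$\tp(a/E)$ is generated by the balls over $E$ which contain $a$. We call $a$
and its type {\em immediate} over $E$.
\item Otherwise $E\langle a\rangle=E\langle x\rangle$ with $x$ of one of two
kinds. If $x$ is {\em residual}, that is $v(x)=0$ and $\res(x)\notin k_E$, the
new residue field is $k_E\langle\res(x)\rangle$ and the value group is
unchanged. If $x$ is {\em valuational}, that is $x>0$ and
$v(x)\notin\Gamma_E$, then
$\RV_{E\langle x\rangle}=\{\rv(dx^r):d\in E^\times,\ r\in F\}$, and $\tp(x/E)$
is determined by the cut of $v(x)$ in $\Gamma_E$.
\end{enumerate}
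\end{fact}

Say that $E$ is {\em closed} in $N\supseteq E$ if no element of $N$ is
immediate over $E$. Then each $z\in N\setminus E$ has a best approximation
$c\in E$, and $\rv(z-c)\notin\RV_E$. A maximal substructure is closed in every
extension. We use the following consequences of Fact~\ref{simple} freely. In
case ii), $E$ is closed in $E\langle x\rangle$, by exchange. An immediate type
over $E$ which is omitted in $N$ generates an immediate type over $N$; this is
finitely satisfiable in $E$, and its realizations satisfy
$v(a-N)\approx v(a-E)$. Every $E$ has a maximal immediate extension. Every
immediate extension of $E$ embeds over $E$ in any maximal substructure
containing $E$.

\begin{fact}\label{embedded}
\cite{vdD}, \cite{T}, \cite[Sections 2 and 6.3]{CHR}
\begin{enumerate}[i)]
\item Definable subsets of $\R$ are finite boolean combinations of intervals
and balls.
\item The sorts $k$ and $\Gamma$ are stably embedded and orthogonal, with the
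structure of a model of $T$ and of an ordered $F$-vector space. The sort $\RV$
is stably embedded.
\item If $\rv(a-c)=\rv(a'-c)$ for all $c\in E$, then $a\equiv_{E\cup\RV}a'$.
\end{enumerate}
\end{fact}

\begin{fact}\label{tame}
\cite{MS}, \cite[Section 2]{vdDL}, \cite[Section 8]{vdD}
Let $W$ be a proper $T$-convex subring of $N\models T$, and let $R\preceq N$ be
maximal with $R\subseteq W$. Then $R$ is cofinal in $W$ and maps isomorphically
onto its residue field, giving a map $\st\colon W\to R$. Every subset of $R^n$
definable in the pair $(N,R)$ is definable in $R$. By compactness, this holds
uniformly in families.
\end{fact}

We write $A\ind_DB$ if $\tp(A/DB)$ has a global $D$-invariant extension. Every
type over a set $D\subseteq\R^{\eq}$ has a $D$-invariant extension: in one
variable take the left end of its convex set of realizations, and iterate.
Since the theory is NIP, $\ind$ is therefore forking independence \cite{HP}. We
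use extension, base monotonicity, left transitivity, and the fact that
$A\ind_DB$ implies $\dcl(DA)\cap\dcl(DB)=\dcl(D)$. The next definition is that
of \cite{EHM}, applied to this notion of independence.

\begin{definition}
For $C\subseteq A$, the type $\tp(A/C)$ is {\em dominated by} $\calS$ if
$\tp(A/C\calS(B))\vdash\tp(A/B)$ for all $B\supseteq C$ with
$\calS(A)\ind_C\calS(B)$.
\end{definition}

\begin{definition}
An element $\gamma\in\Gamma\setminus\Gamma_E$ realizes a {\em ball cut} of
$\Gamma_E$ if $\{\beta\in\Gamma_E:|\beta|<|\gamma-\alpha|\}$ is a subgroup for
some $\alpha\in\Gamma_E$.
\end{definition}

If $\gamma$ does not realize a ball cut, each $\gamma-\alpha$ is archimedean
equivalent to an element of $\Gamma_E$. The same then holds for every element
of $\Gamma_E+F\gamma$.

\section{Immediate types}

Domination will follow once we know that, for independent $L$ and $M$, suitable
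substructures $E\subseteq M$ are closed in $E\langle L\rangle$. This section
supplies the arguments which take the place of separated bases. A related use
of cuts occurs in Tressl's treatment of the Marker--Steinhorn theorem
\cite{Tr}.

\subsection{Specialization}

\begin{lemma}\label{jac}
Let $a$ be immediate over $E$, and let $g$ be a function over $E$ with
$g'(a)\ne0$. Then $v(g(a)-E)=v(g'(a))+v(a-E)$.
\end{lemma}

\begin{proof}
On some ball over $E$ containing $a$, the function $g$ is $C^1$ and $v(g')$ is
constant. For $c\in E$ in this ball, the mean value theorem gives
$v(g(a)-g(c))=v(g'(a))+v(a-c)$. Both sides of the assertion are initial
segments of $\Gamma_E$, so this proves one inclusion. For the other, use the
local inverse of $g$.
\end{proof}

For an immediate type $p$ over $E$, put $\Sigma(p)=v(z-E)$, where $z\models p$.

\begin{lemma}\label{obstruction}
Let $E\subseteq P_0\subseteq N$ be substructures with $E$ closed in $N$. Assume
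that $y$ is immediate over $E$, or that $\rv(y)\notin\RV_N$. Let
$\sigma\in\Aut(\R/Ey)$ move every element of $\RV_N\setminus\RV_E$. Let $p$ be
an immediate type over $E\langle y\rangle$ which is omitted in
$P_0\langle y\rangle$ and realized in $N\langle y\rangle$.

Then there are $P_0\subseteq P\subseteq N$ and $a\in N$, immediate over $P$,
such that $p$ is realized in $P\langle a,y\rangle$ and the following hold. Here
\[
 \Lambda=v(a-P),\qquad \delta(g)=v\bigl(g(a)-\sigma(g(a))\bigr)-v(g'(a)).
\]
\begin{enumerate}[i)]
\item If $f$ is a function over $P$ and $f(a,y)\models p$, then
$v(f_1(a,y))+\Lambda\approx\Sigma(p)$ and $\delta(f(\cdot,y))>\Lambda$.
\item No function $g$ over $P$ with $g'(a)\ne0$ has $\delta(g)>\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoining elements of $N$ one at a time, we find $P$ and $a$ such that $p$ is
omitted in $P\langle y\rangle$ and realized in $P\langle a,y\rangle$. By
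exchange, $P\langle a,y\rangle$ is an immediate extension of
$P\langle y\rangle$. We check that $\tp(a/P)$ is immediate and is omitted in
$P\langle y\rangle$.

If $\rv(y)\notin\RV_N$, then adjoining $y$ to $P$ or to $P\langle a\rangle$
raises the sum of the ranks of the residue field and value group, computed over
$P$, by exactly one. So $a$ is immediate over $P$. Moreover $P$ is closed in
$P\langle y\rangle$. If $y$ is immediate over $E$, its type is omitted in $N$.
Then $y$ is immediate over $P$, and hence so is $a$. If $h(y)\equiv_Pa$ for a
function $h$ over $P$, a local inverse of $h$ would send $a$ to a realization
of $\tp(y/P)$ in $N$, which is impossible.

Thus $\Lambda\approx v(a-P\langle y\rangle)$, and the first part of i) is
Lemma~\ref{jac} over $P\langle y\rangle$. The second part follows, because
$z=f(a,y)$ and $\sigma z$ both realize $p$, so that $v(z-\sigma z)>\Sigma(p)$.
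For ii), let $c\in E$ be a best approximation to $g(a)$. As $\sigma$ moves
$\rv(g(a)-c)$, we have
$v(g(a)-\sigma(g(a)))\le v(g(a)-c)\in v(g'(a))+\Lambda$.
\end{proof}

To reach a contradiction we shall manufacture $g$ from $f$. The simplest way is
to replace $y$ by an element of $E$. In the setting of the lemma, fix $f$ as in
i) and a substructure $N^*\supseteq N\cup\sigma N$. The partial function
\[
 \delta_f(u)=v\bigl(f(a,u)-f^\sigma(\sigma a,u)\bigr)-v(f_1(a,u))
 \in\Gamma\cup\{\infty\}
\]
is definable over $N^*$. We have $\delta_f(y)>\Lambda$, whereas no $y_0\in E$
has $\delta_f(y_0)>\Lambda$.

\begin{corollary}\label{special}
In this setting:
\begin{enumerate}[i)]
\item if $\Gamma_{N^*\langle y\rangle}=\Gamma_{N^*}$, then $\tp(y/N^*)$ is not
finitely satisfiable in $E$;
\item if $y$ is valuational over $N^*$, and $S=\Gamma_E^{<v(y)}$ has no maximum
and is cofinal in $\Gamma_{N^*}^{<v(y)}$, then $\delta_f(y)=\lambda+rv(y)$ with
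$\lambda\in\Gamma_{N^*}$ and $r>0$, and $\Sigma(p)\approx\mu+rS$ for some
$\mu\in\Gamma_{N^*\langle y\rangle}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In i), finite satisfiability would give $y_0\in E$ with
$\delta_f(y_0)=\delta_f(y)$. In ii), each formula in $\tp(y/N^*)$ holds of all
positive $y_0\in E$ whose value is large enough in $S$. So
$\delta_f(y)\ne\infty$. Write $\delta_f(y)=\lambda+rv(y)$; then
$\delta_f(y_0)=\lambda+rv(y_0)$ for such $y_0$. These values do not exceed
$\Lambda$, so $r>0$. On the other hand each element of $\Lambda$ is below
$\lambda+rv(y)$, hence below an element of $\lambda+rS$. So
$\Lambda\approx\lambda+rS$, and Lemma~\ref{obstruction}~i) applies.
\end{proof}

\subsection{Residual elements and ball cuts}

For the rest of this section $C$ is maximal, $x$ is residual or valuational
over $C$, $q=\tp(x/C)$, and $p$ is an immediate type over $C\langle x\rangle$.
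For $y\models q$, let $p_y$ be the conjugate type over $C\langle y\rangle$. Say
that $p$ is {\em uniformly realized} if there is $n$ with the following
property: for any finitely many $y_i\models q$, there is an $n$-tuple $\ell$
from $\R$ such that each $p_{y_i}$ is realized in $C\langle\ell,y_i\rangle$.

\begin{proposition}\label{ball}
If $x$ is residual, or $v(x)$ realizes a ball cut of $\Gamma_C$, then $p$ is
not uniformly realized.
\end{proposition}

\begin{proof}
We first choose a global $C$-invariant extension $\tilde q$ of $q$. If $x$ is
residual, take any coheir. Otherwise replace $x$ by some $cx^{\pm1}$, so that
$v(x)>0$ and $H=\{\beta\in\Gamma_C:|\beta|<v(x)\}$ is a subgroup. Consider the
condition
\begin{equation}\tag{$*$}
 \text{there is $\beta\in\Sigma(p)$ such that $2\beta'-\beta\in\Sigma(p)$
 for all $\beta'\in\Sigma(p)$.}
\end{equation}
If $0\ne H\ne\Gamma_C$ and $(*)$ holds, let $\tilde q$ place the value at the
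upper end of its cut. In all other cases, let it place the value at the lower
end. A realization of $\tilde q|N$ is of the same kind over $N$ as over $C$.

\begin{claim}
Let $\bar x$ be a finite Morley sequence of $\tilde q$ over $C$, let $N$ be an
immediate extension of $C\langle\bar x\rangle$, and let $y\models\tilde q|N$.
Then $p_y$ is omitted in $N\langle y\rangle$.
\end{claim}

Let $\bar x'$ be a Morley sequence over $N$ of the same length, and let $N^*$
be a maximal immediate extension of $N\langle\bar x'\rangle$. We may assume
$y\models\tilde q|N^*$. The map $\bar x\mapsto\bar x'$ extends to a
$C$-embedding $N\to N^*$, and by invariance to an automorphism $\sigma$ fixing
$y$. Since $\bar x'\ind_C\bar x$, it moves each element of
$\RV_N\setminus\RV_C$. If the claim fails, Lemma~\ref{obstruction} applies with
$E=P_0=C$. Corollary~\ref{special}~i) excludes the residual case. Three cases
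remain.

Suppose we chose the upper end. Corollary~\ref{special}~ii), applied to $1/y$,
gives $\Sigma(p_y)\approx\mu-r\Gamma_C^{>H}$. Given $\beta\le\mu-r\eta$ with
$\eta\in\Gamma_C^{>H}$, take $\beta'\ge\mu-r\eta/2$ in $\Sigma(p_y)$. Then
$2\beta'-\beta\ge\mu$. This contradicts $(*)$.

Suppose we chose the lower end and $H\ne0$. Then $\Sigma(p_y)\approx\mu+rH$, so
$(*)$ holds, with any $\beta\ge\mu$. Hence $H=\Gamma_C$. Let $z\models p_y$,
choose $d,e\in C\langle y\rangle$ with $v(d)=v(z-e)\ge\mu$, and put
$z^*=(z-e)/d$. Let $c\in C$ be a best approximation to $z^*$. Then $v(z^*-c)$
lies between $0$ and an element of $\Gamma_C$, and $\Gamma_C$ is convex in
$\Gamma_{C\langle y\rangle}$. As $k_{C\langle y,z\rangle}=k_C$, we get
$\rv(z^*-c)\in\RV_C$, a contradiction.

Finally suppose $H=0$. Since $k_{N^*}=k_C$, every interval over $N^*$
containing $y$ contains a positive $y_0\in C$ with $v(y_0)=0$. Write
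$\delta_f=v\circ h$ with $h$ a function over $N^*$. Then $h(y)\ne0$, since
otherwise $h(y_0)=0$ for such a $y_0$. So $\delta_f(y)=\lambda+rv(y)$ with
$\lambda\in\Gamma_{N^*}$. Now $v(y)$ is infinitesimal over $\Gamma_{N^*}$ and
$\Lambda$ has no maximum, so $\lambda>\Lambda$. Choose $d\in N^*$ with
$v(d)=\lambda$ and $|h(y)|\le dy^r$. The inequality holds on an interval over
$N^*$, so $\delta_f(y_0)\ge\lambda>\Lambda$ for some $y_0\in C$. This
contradiction proves the claim.

Given $n$, put $N_0=C$, and for $i\le n$ choose $x_i\models\tilde q|N_i$ and
$z_i\models p_{x_i}$, and put $N_{i+1}=N_i\langle x_i,z_i\rangle$. Inductively,
$N_i$ is an immediate extension of $C\langle x_0,\dots,x_{i-1}\rangle$, and by
the claim $p_{x_i}$ is omitted in $N_i\langle x_i\rangle$. It stays omitted
when we adjoin the residual or valuational elements $x_{i+1},\dots,x_n$. Let
$X=C\langle x_0,\dots,x_n\rangle$. It follows by induction on $i$ that any
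realizations $z_i'\models p_{x_i}$ satisfy
$(z'_0,\dots,z'_n)\equiv_X(z_0,\dots,z_n)$, and this tuple has rank $n+1$ over
$X$. So it does not lie in $X\langle\ell\rangle$ for any $n$-tuple $\ell$.
\end{proof}

\subsection{The remaining cuts}

The splitting hypothesis enters through the next lemma. For $R\models T$,
$\lambda\in R^{>0}$ and $h\colon R^{>0}\to R$, put
$(\lambda*h)(u)=h(u/\lambda)$.

\begin{lemma}\label{group}
Let $T$ be split and $R\models T$. Let $Y$ be a definable family of functions
$R^{>0}\to R$ containing $0$. Suppose that the group
\[
 \mathcal G=\{(h,\lambda):h+\lambda*Y=Y\},\qquad
 (h,\lambda)(h',\lambda')=(h+\lambda*h',\lambda\lambda'),
\]
projects onto $R^{>0}$. If $(h,2)\in\mathcal G$, then
$h(u)=\Phi(u)-\Phi(u/2)+c$ for some definable $\Phi$ and $c\in R$.
\end{lemma}

\begin{proof}
Since $\mathcal G\subseteq Y\times R^{>0}$, it is a definable group. Let $U$ be
the kernel of the projection. For $g\in U$, the definable subgroup
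$\{c\in R:cg\in U\}$ contains $1$, so it is $R$. Thus $U$ is a vector space,
of finite dimension since it is definable. Let $U_0$ be the subspace of
constant functions; it is central in $\mathcal G$.

Suppose $g$ is definable and $2*g-g$ is constant. At $+\infty$, either $g$
converges or it is asymptotic to some $du^r$ with $r>0$, and the latter would
make $2*g-g$ unbounded. So $2*g=g$, and $g$ is constant by o-minimality. Hence
$g\mapsto2*g-g$ is injective on $U/U_0$, and so bijective.

Let $Z$ be the preimage of the centralizer of $(h,2)$ in $\mathcal G/U_0$. By
this bijectivity, $Z$ projects onto $R^{>0}$ with kernel $U_0$. The centralizer
in $Z$ of an element outside $U_0$ projects onto a nontrivial definable
subgroup of $R^{>0}$, hence onto $R^{>0}$. So $Z$ is abelian. As $U_0$ is $0$
or $R$, there is a definable homomorphism $\lambda\mapsto(h_\lambda,\lambda)$
into $Z$. Thus $h_{\lambda\mu}(u)=h_\lambda(u)+h_\mu(u/\lambda)$. Put
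$\Phi(u)=h_u(u)$. Taking $\lambda=2$ and $\mu=u/2$ gives
$h_2(u)=\Phi(u)-\Phi(u/2)$. Finally, $h-h_2\in U_0$.
\end{proof}

\begin{proposition}\label{nonball}
If $T$ is polynomially bounded and split, then $p$ is not uniformly realized.
\end{proposition}

\begin{proof}
Suppose it is. By Proposition~\ref{ball}, $x$ is valuational and its cut is not
a ball cut. We shall use the conjugates of one function realizing $p$ to build
a family $Y$ as in Lemma~\ref{group}. The lemma then corrects the realization
so that it can be specialized.

\smallskip\noindent{\em Step 1: a coarsening.}
Let $t\models q$, $\gamma=v(t)$, $S=\Gamma_C^{<\gamma}$, and let $C_1$ be a
maximal immediate extension of $C\langle t\rangle$. Put
\[
 H=\{\beta\in\Gamma_C:S+\beta=S\},\quad J=\Gamma_C^{>H},\quad
 \tilde H=\{\xi\in\Gamma:|\xi|<J\}.
\]
Then $J\ne\emptyset$, and $\tilde H$ is a convex $F$-subspace. Each element of
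$\Gamma_{C_1}$ is archimedean equivalent to one of $\Gamma_C$, and no
$|\gamma-\alpha|$ with $\alpha\in\Gamma_C$ is bounded by an element of $H$.
Hence $\tilde H\cap\Gamma_{C_1}=H$. With the definition of $H$, this gives
$S\approx\gamma-J$, and the symmetric statement above $\gamma$.

Let $w$ be the coarsening of $v$ by $\tilde H$. Its valuation ring
$W=\{z:v(z)>-J\}$ is invariant over $C$, and is $T$-convex by polynomial
boundedness. If $z\in(W\cap C_1)\setminus C$ has best approximation $c\in C$,
then $v(z-c)\notin\Gamma_C$, so $w(z-c)>0$. Thus $C$ and $C_1$ have the same
residue field for $w$. Lift it to $R\subseteq C$ as in Fact~\ref{tame}.

Choose $u_\infty>0$ with $v(u_\infty)\in\tilde H$ and $v(u_\infty)<H$. An
o-minimal formula over $C_1$ holds of $u_\infty$ exactly when it holds of all
large $u\in R$. If $h$ is a function over $C_1$ and $h(u_\infty)\neq0$, then
$h(u_\infty)$ is within a factor $2$ of some $du_\infty^r$ with $d\in C_1$.
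Hence, for every function $h$ over $C_1$,
\begin{equation}\label{transfer}
 w(h(u_\infty))=w(h(u))\quad\text{for all large }u\in R.
\end{equation}
Both $tu_\infty$ and $t/u_\infty$ realize $q$, and their types over $C_1$ are
finitely satisfiable in $C$. We take $x=tu_\infty$ and put $x^-=t/u_\infty$.
Note that $S$ is cofinal in $\Gamma_{C_1}^{<v(x)}$. Since $v(u_\infty)$
realizes a ball cut of $\Gamma_{C_1}$, both $p_x$ and $p_{x^-}$ are realized in
$C_1\langle u_\infty\rangle$. For otherwise one of them would generate a
uniformly realized immediate type with base $C_1$, against
Proposition~\ref{ball}.

For $\lambda\in R^{>0}$, extend $t\mapsto\lambda t$ to an automorphism
$\sigma_\lambda$ of $C_1$ over $C$. Then $\sigma=\sigma_2$ moves each element
$\rv(ct^r)$, $r\ne0$, of $\RV_{C_1}\setminus\RV_C$. It can be extended to fix
$x$, or to fix $x^-$; we choose an extension fixing $x$. Apply
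Lemma~\ref{obstruction} and Corollary~\ref{special}~ii) with $E=P_0=C$ and
$N=N^*=C_1$. They give $\Sigma(p)\approx\mu-J$ for some
$\mu\in\Gamma_{C_1\langle x\rangle}\subseteq\Gamma_{C\langle x\rangle}+\tilde H$.
Multiplying $p$ by an element of $C\langle x\rangle$, we may assume
\[
 \Sigma(p)\approx-J.
\]
The realizations of $p_y$, for $y\models q$, then form a coset of $W$. Write it
as $\bigcap_j(b_j(y)+r_jW)$, with $b_j$ functions over $C$, $r_j\in C$ and
$w(r_j)<0$.

\smallskip\noindent{\em Step 2: a global solution.}
Say that a function $g$ over $C_1$ is a {\em solution at} $u\in R^{>0}$ if
$g(tu)\models p_{tu}$. In that case $g^{\sigma_\lambda}$ is a solution at
$\lambda u$. Choose $g$ with $g(x)\models p_x$. Then $g^\sigma(x)-g(x)\in W$,
so by \eqref{transfer} there is $u_1\in R^{>0}$ with $(g^\sigma-g)(tu)\in W$
for all $u\ge u_1$ in $R$. The set
\[
 Z_j=\{u\in R^{>0}:g(tu)-b_j(tu)\in r_jW\}
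\]
is definable in $R$ and contains all large $u$. Applying $\sigma$, we see that
$u\in Z_j$ if and only if $2u\in Z_j$, for $u\ge u_1$. So
$[u_1,\infty)\setminus Z_j$ is definable, bounded and closed under doubling,
hence empty. Thus $g$ is a solution on $[u_1,\infty)$.

In the same way, $x^-$ gives a solution on an interval $(0,u_2]$, and a
conjugate by some $\sigma_\lambda$ is a solution on $(0,u_1]$. Patching at
$tu_1$, we may assume that $g$ is a solution on all of $R^{>0}$, and still
$g(x)\models p_x$.

\smallskip\noindent{\em Step 3: the correction.}
Put $g$ in a family of functions defined without parameters. Let $\mathcal F$
consist of its members over $C_1$ which are solutions on $R^{>0}$. These are
the members $h$ with $(h-g)(tu)\in W$ for all $u\in R^{>0}$. Write $[h-g]$ for
the function $u\mapsto\st((h-g)(tu))$. By Fact~\ref{tame},
$Y=\{[h-g]:h\in\mathcal F\}$ is a definable family in $R$. Each
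$\sigma_\lambda$ permutes $\mathcal F$, and
$[h^{\sigma_\lambda}-g^{\sigma_\lambda}]=\lambda*[h-g]$. Therefore
$Y=[g^{\sigma_\lambda}-g]+\lambda*Y$. Lemma~\ref{group} gives $\Phi$ and
$c\in R$ with $[g^\sigma-g](u)=\Phi(u)-\Phi(u/2)+c$. By \eqref{transfer}, the
realization $z_0=g(x)+\Phi(x/t)$ of $p$ satisfies $w(\sigma z_0-z_0-c)>0$.

Apply Lemma~\ref{obstruction} again, now with $P_0=C\langle t\rangle$. This is
allowed because $t$ is valuational over $C\langle x\rangle$. Let
$z\in P\langle a,x\rangle$ realize $p$. Then
$z_0-z\in W\cap C_1\langle u_\infty\rangle$. By Fact~\ref{tame} and
\eqref{transfer}, $w(z_0-z-\Psi(x/t))>0$ for some function $\Psi$ over $R$.
Add $\Psi(x/t)$ to $z$. We obtain $f$ over $P$ with $f(a,x)\models p$, and
$\eta\in J$, such that
\[
 v(e(x)-c)>\eta,\qquad\text{where } e(y)=f^\sigma(\sigma a,y)-f(a,y).
\]

\smallskip\noindent{\em Step 4: specialization.}
Write $\rv(f_1(a,x))=\rv(dx^r)$ with $d\in C_1$, so that
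$v(dx^r)+\Lambda\approx-J$. Take a positive $x_0\in C$ whose value is large in
$S$. Then $|rv(x_0/x)|<\eta$, and for $y=x_0$ and $y=2x_0$ we have
$v(e(y)-c)>\eta$ and $\rv(f_1(a,y))=\rv(dy^r)$.

If $r=0$, then $v(e(x_0))>-J$ gives $\delta(f(\cdot,x_0))>\Lambda$. If $r\ne0$,
put $h=f(\cdot,2x_0)-f(\cdot,x_0)$. As $2^r-1$ is a unit,
$v(h'(a))=v(dx_0^r)$. The constant $c$ cancels in $e(2x_0)-e(x_0)$, so
\[
 \delta(h)>\eta-v(dx_0^r)>-v(dx^r)>\Lambda .
\]
Either case contradicts Lemma~\ref{obstruction}~ii).
\end{proof}

\section{Isomorphism theorems}

Over the value group we need one more way to pass from $f$ to $g$ in
Lemma~\ref{obstruction}. It consists in taking a Laurent coefficient.

\begin{lemma}\label{laurent}
Let $T=T_{\an}$, and let $v_0$ be the valuation whose ring is the convex hull
of $\bR$. Let $N$ be a substructure, and let $x>0$ satisfy $x\equiv_N2x$. Write
$\partial$ for the derivation $x\,d/dx$ of $N\langle x\rangle$. Then $x$ is
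valuational over $N$ for $v_0$, and each $z\in N\langle x\rangle$ has the form
$c+\partial z'$ with $c\in N$ and $z'\in N\langle x\rangle$. In any such
expression, $v_0(c)\ge v_0(z)$.
\end{lemma}

\begin{proof}
No element of $N$ lies in $[x,2x]$, so $v_0(x)\notin v_0(N)$. By the
preparation theorem \cite{LR}, a nonzero $z$ is an element of $N$ times a
rational power of $|x-\theta|$, with $\theta\in N$, times a restricted analytic
function of bounded monomials in $|x-\theta|$ over $N$. One of $\theta/x$ and
$x/\theta$ is infinitesimal. Expanding, we get
\[
 z=dx^rU(d_1x^{r_1},\dots,d_mx^{r_m}),
\]
where $d,d_i\in N$, $r,r_i\in\frac1n\mathbb Z$, $U$ is a convergent real power
series, and its arguments are infinitesimal. The terms of this series are
eigenvectors of $\partial$ with eigenvalues in $\frac1n\mathbb Z$. Dividing the
terms of nonzero eigenvalue by their eigenvalues preserves convergence, and
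gives $z'$. The sum of the other terms is killed by $\partial$, so lies in $N$.

For $h$ over $N$, the mean value theorem on $[x,2x]$ and Fact~\ref{simple} give
$v_0(\partial h(x))\ge v_0(h(x))$. If $z'\notin N$, write
$z'=c_0+ex^s+z''$ with $c_0,e\in N$, $s\ne0$ and $v_0(z'')>v_0(ex^s)$. Then
$v_0(\partial z')=v_0(ex^s)\notin v_0(N)$. So
$v_0(c+\partial z')\le v_0(c)$.
\end{proof}

For substructures $L,M$ containing $C$, we consider three alternative
hypotheses.
\begin{enumerate}[(a)]
\item Every cut of $\Gamma_C$ is a ball cut.
\item $\Gamma_L=\Gamma_C$ or $\Gamma_M=\Gamma_C$.
\item $T$ is polynomially bounded and split.
\end{enumerate}

\begin{theorem}\label{iso}
Let $C\subseteq L\cap M$ be substructures with $C$ maximal. Assume either
\begin{enumerate}[I)]
\item $L\ind_CM$, and one of {\rm(a), (b), (c)} holds; or
\item $T=T_{\an}$, and $L\ind_{C\Delta}M$ for some small
$\Delta\subseteq\Gamma$.
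\end{enumerate}
Then every automorphism of $\R$ fixing $C\cup\RV_M$ agrees on $L$ with an
automorphism fixing $M$. In case {\rm I)}, moreover, $L\langle M\rangle$ has
value group $\Gamma_L+\Gamma_M$ and residue field $k_L\langle k_M\rangle$.
\end{theorem}

\begin{proof}
Put $D=C$ in case I) and $D=C\cup\Delta$ in case II). By finite character we
may assume $M$ finitely generated over $C$, and then by extension replace it by
a maximal immediate extension. There is now a finite chain
$C=C_0\subset\dots\subset C_n=M$ in which $C_{i+1}$ is a maximal immediate
extension of $C_i\langle x_i\rangle$, with $x_i$ residual or valuational over
$C_i$.

Let $\mathcal K$ be the class of substructures $L'\supseteq C$ with
$L'\ind_DM$. The case $\Gamma_L=\Gamma_C$ of (b) is treated after all the
others, and there we also require $\Gamma_{L'}=\Gamma_C$. For
$L'\in\mathcal K$, choose $\sigma\in\Aut(\R/DM)$ with $\sigma L'\ind_DML'$.
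Then $L''=L'\langle\sigma L'\rangle$ is in $\mathcal K$. (In the last case,
$\Gamma_{L''}=\Gamma_C$ by the other case of (b), applied to $\sigma L'$ and
$L'$.) Given $C\subseteq E\subseteq M$, we write $N=E\langle L'\rangle$ and
$N^*=E\langle L''\rangle$.

By stable embeddedness of $\Gamma$,
\begin{equation}\label{overgamma}
 x'\equiv_{E\cup\Gamma}x\quad\text{if }
 \begin{cases}
 x\text{ is residual over $E$ and }x'\equiv_Ex,\text{ or}\\
 x\text{ is valuational over $E$ and }x'=2x.
 \end{cases}
\end{equation}
Hence $\RV(DE)=\RV_E$. An element of $\RV_N$ fixed by $\sigma$ lies in
$\dcl(N)\cap\dcl(\sigma N)\subseteq\dcl(DE)$. So $\sigma$ moves every element
of $\RV_N\setminus\RV_E$, and in particular $\RV_N\cap\RV_M=\RV_E$.

Call $E$ {\em good} if it is closed in $E\langle L'\rangle$ for all
$L'\in\mathcal K$. We prove by induction on $i$ that all $E$ between
$C_i\langle x_i\rangle$ and $C_{i+1}$ are good. Note what the inductive
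hypothesis gives in case I). For $j<i$, the element $x_j$ is of the same kind
over $C_j\langle L'\rangle$ as over $C_j$, and the immediate steps which follow
remain immediate after adjoining $L'$. So for all $L'\in\mathcal K$,
\begin{equation}\label{compositum}
 \Gamma_{C_i\langle L'\rangle}=\Gamma_{C_i}+\Gamma_{L'},\qquad
 k_{C_i\langle L'\rangle}=k_{C_i}\langle k_{L'}\rangle .
\end{equation}

We first show that $C_i\langle x\rangle$ is good, where $x=x_i$. Suppose that
an immediate type $p$ over it is realized in $C_i\langle\ell,x\rangle$, with
$\ell$ a finite tuple from some $L'\in\mathcal K$. In case I), and also
whenever $x$ is residual, all realizations of $\tp(x/C_i)$ have the same type
over $DC_i$. By realizing a $D$-invariant extension of $\tp(\ell/DM)$, we see
that $p$ is uniformly realized. In view of Propositions~\ref{ball}
and~\ref{nonball}, only two situations remain. In both, $x$ is valuational, and
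we apply Lemma~\ref{obstruction} with $E=P_0=C_i$ and $y=x$.

The first is case I) under (a) or $\Gamma_L=\Gamma_C$, where the cut of $v(x)$
in $\Gamma_{C_i}$ is not a ball cut. Every
$\xi\in\Gamma_{L''}\setminus\Gamma_C$ realizes a ball cut of $\Gamma_C$,
witnessed by some $\alpha$. The same $\alpha$ witnesses that it realizes a ball
cut of $\Gamma_{C_i}$. Indeed, if $\beta<|\xi-\alpha|<2\beta$ with
$\beta\in\Gamma_{C_i}$, then $\beta\equiv_C2\beta$, against $\xi\ind_CC_i$. By
\eqref{compositum}, the cut of $v(x)$ is therefore omitted in $\Gamma_{N^*}$.
So Corollary~\ref{special}~ii) applies both to $x$ and to $1/x$. It makes the
coefficient of $v(x)$ in $\delta_f(x)$ both positive and negative, which is
absurd.

The second is case II). By \eqref{overgamma} and invariance, $x\equiv_{N^*}2x$,
so Lemma~\ref{laurent} applies over $N^*$ and over $P\langle a\rangle$. Write
$f_1(a,x)=dx^r(1+\varepsilon)$ with $d\in P\langle a\rangle$ and
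$v_0(\varepsilon)>0$, and write
\[
 x^{-r}f(a,x)=g(a)+\partial G(a,x)
\]
with $g,G$ functions over $P$. Since $(a,x)$ has rank two over $P$, we may
differentiate in $a$. This gives $d\varepsilon=(g'(a)-d)+\partial G_1(a,x)$, so
$v_0(g'(a)-d)>v_0(d)$. As $v$ is a coarsening of $v_0$, we get
$v(g'(a))=v(d)$. Subtracting from the displayed equation its image under
$\sigma$ gives
\[
 v(g(a)-\sigma(g(a)))\ge v(f(a,x)-\sigma(f(a,x)))-rv(x).
\]
Thus $\delta(g)\ge\delta_f(x)>\Lambda$, a contradiction. So
$C_i\langle x_i\rangle$ is good.

Next let $E$ be good and let $y\in M$ be immediate over $E$. Then $\tp(y/N^*)$
is immediate and finitely satisfiable in $E$. By Lemma~\ref{obstruction} and
Corollary~\ref{special}~i), $E\langle y\rangle$ is good. This covers all
$E_1\subseteq C_{i+1}$ finitely generated over $C_i\langle x_i\rangle$. For an
arbitrary intermediate $E$, an element of $E\langle L'\rangle$ immediate over
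$E$ would lie in $E_1\langle L'\rangle$ for some such $E_1\subseteq E$, and be
immediate over $E_1$. The induction is complete, and \eqref{compositum} for
$i=n$ is the last assertion of the theorem.

Finally, refine the chain so that each successor step has the form
$E\subset E\langle y\rangle$. Either $y=x_i$ and
$\rv(y)\in\RV_M\setminus\RV_{E\langle L\rangle}$, or $\tp(y/E)$ is immediate
and omitted in $E\langle L\rangle$. In both cases $\tp(y/E\RV_M)$ determines
$\rv(y-c)$ for all $c\in E\langle L\rangle$. By Fact~\ref{embedded}~iii) it
implies $\tp(y/LE\RV_M)$. By induction along the chain,
$\tp(M/C\RV_M)\vdash\tp(M/L\RV_M)$. Equivalently,
$\tp(L/C\RV_M)\vdash\tp(L/M)$.
\end{proof}

To obtain domination we weaken the independence hypothesis. Let
$\kInt^M_\Delta$ be the set of elements of $\RV_M$ with value in $\Delta$. Up
to algebraic closure, this is the set so denoted in \cite{EHM}.

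\begin{corollary}\label{dom}
Let $C\subseteq L\cap M$ be substructures with $C$ maximal.
\begin{enumerate}[i)]
\item Assume one of {\rm(a), (b), (c)}. If $k_L\Gamma_L\ind_Ck_M\Gamma_M$, then
\[
 \tp(L/Ck_M\Gamma_M)\vdash\tp(L/M)\quad\text{and}\quad
 {\textstyle L\ind_CM}.
\]
\item Assume $T=T_{\an}$ and $\Gamma_L\subseteq\Gamma_M$. If
$\kInt^L_{\Gamma_L}\ind_{C\Gamma_L}\kInt^M_{\Gamma_L}$, then
\[
 \tp(L/C\Gamma_L\kInt^M_{\Gamma_L})\vdash\tp(L/M)\quad\text{and}\quad
 {\textstyle L\ind_{C\Gamma_L}M}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In i), put $D=C$, $Z_L=Ck_L\Gamma_L$ and $Z_M=Ck_M\Gamma_M$. In ii), put
$D=C\Gamma_L$, $Z_L=D\RV_L$ and $Z_M=D\kInt^M_{\Gamma_L}$. By stable
embeddedness, $\tp(L/Z_L)\vdash\tp(L/Z_LZ_M)$, so $L\ind_{Z_L}Z_M$. Left
transitivity gives $L\ind_DZ_M$. By extension there is $L^*\equiv_{Z_M}L$ with
$L^*\ind_DM$. It suffices to prove the type implication for $L^*$, since then
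$L\equiv_ML^*$. So we assume $L\ind_DM$. By Theorem~\ref{iso}, it remains to
show that $\tp(L/Z_M)\vdash\tp(L/C\RV_M)$.

Let $\bar x$ be a tuple of positive elements of $M$ whose values form a basis
of $\Gamma_M$ over $\Gamma_L\cap\Gamma_M$. Then
$\RV_M\subseteq\dcl(Z_M\bar x)$. By adjoining residual elements, extend $L$ to
$L^+$ with $\Gamma_{L^+}=\Gamma_L$ and
$\kInt^M_{\Gamma_L}\subseteq\RV_{L^+}$. Suppose $\bar x'\equiv_{Z_M}\bar x$.
The tuples $v(\bar x')$ and $v(\bar x)$ are linearly independent over
$\Gamma_L$ and have the same type over it; in i) they are equal. By
Fact~\ref{simple}, $\bar x'\equiv_{L^+}\bar x$. Now $Z_M$ is contained in
$\dcl(L^+v(\bar x))$ in i), and in $\dcl(L^+)$ in ii). So
$\bar x'\equiv_{LZ_M}\bar x$. Thus $\tp(L/Z_M)\vdash\tp(L/Z_M\bar x)$, as
required.
\end{proof}

If $\Gamma_L=\Gamma_C$, orthogonality lets us delete the value groups from the
hypothesis and the conclusion of i). This is domination by the residue field
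alone. Maximality of $C$ cannot be dropped, as one sees by taking $L=M$ to be
a proper immediate extension. Hypothesis (a) can always be arranged by
enlarging the base.

\begin{lemma}\label{bases}
Every substructure is contained in a maximal $C$ satisfying {\rm(a)}.
\end{lemma}

\begin{proof}
As long as the value group has a cut which is not a ball cut, adjoin a
valuational element realizing it, and take unions at limit stages. No new
archimedean class appears, so Hahn's embedding theorem bounds the size of the
value group and the process stops. Now take a maximal immediate extension.
\end{proof}

\section{Forking and \th-forking}

We now show that neither the splitting hypothesis nor the use of forking
independence can be avoided. Both arguments end with the following observation.

\begin{lemma}\label{failure}
Let $M=C\langle x,z\rangle$ and $L=C\langle x',z'\rangle$, where $z$ is
immediate over $C\langle x\rangle$ and $z'$ is immediate over
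$C\langle x'\rangle$. Suppose $z'=\Theta(x,x',z)$, for a function $\Theta$ over
$C$ which is injective in its last variable. Then
$\tp(L/C\RV_M)\nvdash\tp(L/M)$, and $\tp(L/M)$ \th-forks, hence forks,
over $C$.
\end{lemma}

\begin{proof}
Replacing $z'$ by another realization of its type over $C\langle x'\rangle$
preserves the type of $(x',z')$ over $C\cup\RV$ and destroys the equation. The
conjugates over $Cx$ of the formula $Z'=\Theta(x,X',z)$ are infinitely many and
pairwise inconsistent, so this formula \th-divides over $C$.
\end{proof}

We recall how extensions are described by cocycles. Let $G$ be a definable
abelian extension of $R^{>0}$ by $(R,+)$. It is a $C^1$ group manifold
\cite{OPP}, and a definable section is $C^1$ outside a finite set. Patching
translates of it by a partition of unity gives a $C^1$ section. The associated
cocycle $\psi\colon(R^{>0})^2\to R$ is definable, symmetric and $C^1$. The
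extension splits definably exactly when $\psi=d\Phi$ for a definable $\Phi$,
where
\[
 d\Phi(u_1,u_2)=\Phi(u_1u_2)-\Phi(u_1)-\Phi(u_2).
\]
Since $(R,+)$ is divisible, there is always such a $\Phi$ if we do not ask for
definability.

\begin{theorem}\label{criterion}
For polynomially bounded $T$, the following are equivalent.
\begin{enumerate}[i)]
\item $T$ is split.
\item For all substructures $C\subseteq L\cap M$ with $C$ maximal and
$k_L\Gamma_L\ind_Ck_M\Gamma_M$, we have $\tp(L/Ck_M\Gamma_M)\vdash\tp(L/M)$.
\item For all substructures $C\subseteq L\cap M$ with $C$ maximal,
$L\ind_CM$ if and only if $k_L\Gamma_L\ind_Ck_M\Gamma_M$.
\end{enumerate}
If $T$ is power-bounded and not split, then {\rm ii)}, {\rm iii)} and the
analogue of Corollary~{\rm\ref{dom}~ii)} all fail.
\end{theorem}

\begin{proof}
By Corollary~\ref{dom}, only the last sentence needs proof. Let $\psi$ be the
cocycle of an extension over $R$ which does not split definably. Take a maximal
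$C$ such that $R\subseteq V\cap C$ maps onto $k_C$, and
$\Gamma_C=\bigoplus_{j<\omega}F\gamma_j$ with $\gamma_j>F\gamma_{j+1}$ for all
$j$. Choose positive $c_j\in C$ with $v(c_j)=\gamma_0+\dots+\gamma_{j-1}$. Let
$q$ say that $x>0$ and $|v(x/c_j)|\le2\gamma_j$ for all $j$. If $x\models q$
and $\alpha\in\bigoplus_{i<j}F\gamma_i$, then $|v(x)-\alpha|\ge\gamma_j/2$. So
$q$ is a complete valuational type, and the $\gamma_j$ are coinitial in
$\Gamma_{C\langle x\rangle}^{>0}$.

Put $e(x,t)=\psi(t,x/t)$. Writing $\psi=d\Phi$, one checks that
\begin{equation}\label{cocycle}
 e(x,t)+e(t,t')-e(x,t')=\psi(x/t,t/t').
\end{equation}
The maximum of $|\psi|$ on $[1/\rho,\rho]^2$ is eventually bounded by a power
of $\rho$. So there is $n\in F^{>0}$ such that $v(\psi(u_1,u_2))\ge-n\gamma_j$
whenever $|v(u_1)|,|v(u_2)|\le4\gamma_j$. Define
\[
 b_j(x)=e(x,c_j)+\sum_{i<j}e(c_{i+1},c_i),\qquad
 B_j(x)=\{z:v(z-b_j(x))\ge-n\gamma_j\}.
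\]
For $x,x'\models q$, \eqref{cocycle} shows that the balls $B_j(x)$ decrease,
and that
\begin{equation}\label{translate}
 B_j(x')=B_j(x)+e(x',x).
\end{equation}

Suppose $f(x)\in\bigcap_jB_j(x)$ for a function $f$ over $C$. For
$u\in R^{>0}$, put $h(u,x)=f(ux)-f(x)-e(ux,x)$. By \eqref{translate} its value
is at least $-n\gamma_j$ for all $j$, so it is at least $0$. By
Fact~\ref{tame}, $\Psi(u)=\st(h(u,x))$ is definable in $R$. It does not depend
on $x\models q$. By \eqref{cocycle},
\[
 h(u_1u_2,x)-h(u_1,u_2x)-h(u_2,x)=\psi(u_1,u_2).
\]
So $\psi=d\Psi$, a contradiction. Hence the $B_j(x)$ define an immediate type
over $C\langle x\rangle$.

Let $z$ realize it and put $M=C\langle x,z\rangle$. For $x'\models q$, put
$z'=z+e(x',x)$ and $L=C\langle x',z'\rangle$. By \eqref{translate},
Lemma~\ref{failure} applies. If $x'$ realizes a coheir of $q$ over $M$, then
$k_L\Gamma_L\ind_Ck_M\Gamma_M$, so ii) and iii) fail. If $x'=ux$ with $v(u)=0$
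and $\res(u)>k_M$, then $\Gamma_L=\Gamma_M$, and $\rv(x')$ realizes the
invariant type at $+\infty$ in its fiber. So
$\RV_L\ind_{C\Gamma_L}\RV_M$, and domination over the value group fails.
\end{proof}

The next two examples show that both sides of the criterion occur. For
$\bR_{\an}$ itself, the first is covered by \cite{PSt}.

\begin{example}
Suppose that every unary function definable in a model of $T$ is, near
$+\infty$, a finite sum of monomials $cu^r$ plus a bounded function. Then $T$
is split. To see this, let $\psi$ be a cocycle as above, so that
\[
 \psi(u_1,u_2)+\psi(u_1u_2,y)=\psi(u_1,u_2y)+\psi(u_2,y).
\]
Put $\phi(u)=\psi_2(u,1)$. Differentiating at $y=1$ gives
$u_2\psi_2(u_1,u_2)=\phi(u_1u_2)-\phi(u_2)$. Subtracting $d\Psi$ from $\psi$
subtracts $u\Psi'(u)-\Psi'(1)$ from $\phi$, so we may assume that $\phi$
converges at $+\infty$. Then $y\psi_2(u,y)\to0$ as $y\to+\infty$. By
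power-boundedness, $\theta(u)=\lim_{y\to+\infty}\psi(u,y)$ is finite. Letting
$y\to+\infty$ in the cocycle identity gives $\psi=-d\theta$.

The assumption holds for the theory of $\bR_{\an}^{\bR}$. Indeed, definable
functions in its models are piecewise given by terms \cite{Mi}, and induction
on terms with Taylor's formula gives asymptotic expansions whose exponents tend
to $-\infty$. The assumption passes to any reduct which expands the field,
since the successive leading terms of a function are definable from it.
\end{example}

\begin{example}
For completeness we construct a polynomially bounded theory which is not split.
Let $a_1,a_2,\dots$ be algebraically independent reals with
$\sum|a_i|<\infty$. Put
\[
 A(u)=\sum_{i\ge1}a_iu^{1/i},\qquad
 \Phi(u)=\begin{cases}A(u)&u\ge1,\\-A(1/u)&0<u<1.\end{cases}
\]
Then $\Phi$ is definable in the polynomially bounded o-minimal structure
$\bR_{\an^*}$ \cite{vdDS}. Let $T$ be the theory of
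$(\bR,+,\cdot,<,d\Phi)$. A homomorphism $\bR^{>0}\to\bR$ definable in
$\bR_{\an^*}$ is zero. So if $T$ were split, $\Phi$ would be definable from
$d\Phi$ with real parameters. We exclude this by constructing an automorphism.

Series expansion embeds the field of germs of $\bR_{\an^*}$ at $0^+$ in
$K=\bR((t^{\bR}))$ \cite[Theorem B]{vdDS}. By the uniqueness of maximal
immediate extensions of valued fields in residue characteristic zero, $K$ is
an elementary extension of this model, for a suitable interpretation. Let
$\partial_i$ be a derivation of $\bR$ with $\partial_ia_i=1$ and
$\partial_ia_j=0$ for $j\ne i$, acting coefficientwise on $K$. For sequences
$\bar z=(z_i)$ in $K$, put $\nu(\bar z)=\liminf v(z_i)$. Consider the sequences
\[
 e_{s,c,m}=(i^{-m}c^{1/i}t^{-s/i})_i\qquad(s,c\in\bR^{>0},\ m\ge0),
\]
together with a basis of the real sequences modulo those of finite support.

A finite $K$-linear combination $\bar z$ of these, with coefficients
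$\kappa_l$, has $\nu(\bar z)=\min_l v(\kappa_l)$. To check this, scale so that
the minimum is $0$, replace the coefficients by their residues, and look at the
largest $s$ which still occurs, taking $s=0$ for real sequences. The
coefficient of $t^{-s/i}$ in $z_i$ is nonzero for infinitely many $i$. For
$s>0$ this is because the analytic functions $y\mapsto y^mc^y$ are linearly
independent and $1/i\to0$.

By Ingleton's Hahn--Banach theorem \cite{I}, there is thus a $K$-linear form
$\pi$ on the sequences with $\nu>-\infty$ such that
$v(\pi(\bar z))\ge\nu(\bar z)$, $\pi(e_{s,c,0})=-s$, and $\pi$ vanishes on real
sequences and on $e_{s,c,m}$ for $m>0$. Then $\theta(z)=\pi((\partial_iz)_i)$
is a derivation of $K$ which kills all monomials $ct^s$, and
$v(\theta z)\ge v(z)$. So $\tau=\exp(t\theta)$ is an automorphism of the
ordered valued field $K$ fixing all monomials.

Let $A^{[m]}=(u\,d/du)^mA$, and let $u_0=ct^{-s}$ with $c,s>0$. We have
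\[
 \partial_iA^{[m]}(u_0)=i^{-m}c^{1/i}t^{-s/i}+(\partial_ic/c)A^{[m+1]}(u_0).
\]
Hence $\tau A(u_0)=A(u_0)-st$, and $\tau$ fixes all the higher derivatives of
$A$ at $u_0$. By Taylor's formula, the value of $A$ at $u_0(1+\varepsilon)$,
for $v(\varepsilon)>0$, is the limit of its Taylor series at $u_0$ in the
valuation topology. The same holds at positive real points. Since $\tau$ is
continuous, we conclude that
\[
 \tau\Phi(u)=\Phi(\tau u)+v(u)t\qquad\text{for all }u\in K^{>0}.
\]
Thus $\tau$ fixes $\bR$ and preserves $d\Phi$, but does not preserve $\Phi$.
\end{example}

We turn to \th-independence, which in the residue field is independence for
o-minimal rank. The proof uses Euler's equation, whose divergent formal
solution is a familiar source of o-minimal examples \cite{RSS}.

\begin{theorem}\label{thorn}
Let $T=T_{\an}$ and let $C$ be maximal. There are substructures
$L,M\supseteq C$ with $\Gamma_L=\Gamma_M=\Gamma_C$, and with $k_L$ and $k_M$
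\th-independent over $k_C$, such that $\tp(L/C\RV_M)\nvdash\tp(L/M)$ and
$\tp(L/M)$ \th-forks over $C$.
\end{theorem}

\begin{proof}
Take $s\in C$ with $s>V$, take $\xi\in V$ with $\res(\xi)>k_C$, and put
$x=s+\xi$. All elements at finite distance from $x$ have the same type over
$C$. The only formal Puiseux solution at infinity of
\begin{equation}\label{euler}
 y'+y=1/X
\end{equation}
is the divergent series $\sum_i i!X^{-i-1}$. Let
$\epsilon_n(X)=\sum_{i\le n}i!X^{-i-1}$, and consider the decreasing balls
$B_n(x)=\{z:v(z-\epsilon_n(x))\ge-(n+2)v(s)\}$.

\begin{claim}
No element of $C\langle x\rangle$ lies in all $B_n(x)$.
\end{claim}

Let $W$ be the convex hull of $\bR[s]$, and lift the residue field of $W\cap C$
to $R\ni s$. Then $\xi$ is residual for $W$, so $R\langle x\rangle$ is a lift
of the residue field of $W\cap C\langle x\rangle$. If the claim fails, some
$g(x)$, with $g$ over $R$, therefore lies in all the balls. For $h$ over $C$,
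the mean value theorem on $[x,x+1]$ gives $v(h'(x))\ge v(h(x))$. Apply this to
$g-\epsilon_n$. It follows that $g'(x)+g(x)-1/x$ is in the maximal ideal of
$W$. It also lies in $R\langle x\rangle$, so it is zero.

Hence $g$ solves \eqref{euler} on an interval of $R$ whose left endpoint and
length exceed every real number. By transfer and definable choice, $\bR_{\an}$
defines a family of solutions $g_\rho$ on intervals $[\rho,\rho+l(\rho)]$, for
large $\rho$, with $l(\rho)\to\infty$. If $\rho\le\rho'\le\rho+1$, then
$g_\rho-g_{\rho'}$ is a multiple of $e^{-X}$ on the common domain. This
multiple is zero for large $\rho$, since $\bR_{\an}$ does not define the
exponential function. So $\rho\mapsto g_\rho(\rho)$ is a definable solution
near $+\infty$. Its Puiseux series converges, a contradiction. This proves the
claim.

For large $X$ and $0\le u\le1$, put
\[
 \Theta(X,X+u,y)=e^{-u}\Bigl(y+\int_0^u\frac{e^r\,dr}{X+r}\Bigr).
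\]
The integral is a restricted analytic function of $(u,1/X)$, so $\Theta$ is
definable. Since $\epsilon_n'+\epsilon_n=1/X-(n+1)!X^{-n-2}$, we have
$\Theta(X,X+u,\epsilon_n(X))-\epsilon_n(X+u)=O(X^{-n-2})$, uniformly in $u$.
Choose $u\in(0,1)$ residual over $C\langle x\rangle$, and put $x'=x+u$. If
$z\in\bigcap_nB_n(x)$, then $z'=\Theta(x,x',z)\in\bigcap_nB_n(x')$. By the
claim, Lemma~\ref{failure} applies. The value groups of $M$ and $L$ equal
$\Gamma_C$. Their residue fields are generated by $\res(\xi)$ and
$\res(\xi+u)$, which together have rank two over $k_C$.
\end{proof}

\section{Imaginary sorts in a $T$-convex theory}

The geometric sorts do not suffice to eliminate imaginaries in the analytic
setting \cite{HHM3}, so we work directly in $\R^{\eq}$. As in
\cite[Chapter 11]{HHM2} and \cite[Section 4]{EHM}, the passage to imaginaries
is by resolutions. Ours need not be prime. The use of maximal chains of
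definable balls follows \cite{HHM2} and \cite{HK}.

\subsection{Resolutions}

\begin{proposition}\label{resolution}
Let $A\subseteq\R^{\eq}$ be a small set containing a substructure. There is a
substructure $L$ with $A\subseteq\dcl(L)$, $k_L=k(A)$ and
$\Gamma_L=\Gamma(A)$.
\end{proposition}

\begin{proof}
Call an enlargement of $A$ {\em harmless} if it changes neither $k(A)$ nor
$\Gamma(A)$. We show that any nonempty $A$-definable $X\subseteq\R$ has a point
in a harmless enlargement. Applying this repeatedly, one coordinate at a time,
we can adjoin a representative of each imaginary in $A$. These representatives
generate $L$.

By o-minimality, a nonempty $A$-definable subset of $k$ or $\Gamma$ has an
$A$-definable point. So it is harmless to realize an isolated type. Let
$\gamma\in\Gamma(A)$. If the fiber $\RV_\gamma$ has no $A$-definable point, its
positive half isolates a type, again by o-minimality. We may therefore assume
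that all these fibers have $A$-definable points. Then so does every nonempty
$A$-definable subset of $\RV$.

Count points and $\R$ itself as balls. We claim that every nonempty
$A$-definable $X\subseteq\R$ contains an $A$-definable ball. We may take $X$
convex. By Fact~\ref{embedded}~i), each end of $X$ is an edge of a ball, which
it determines uniquely. Either $X$ contains one of these two balls, or one of
them, say $b$, is adjacent to $X$ and disjoint from it. In the latter case
$x\mapsto\rv(x-b)$ is well defined outside $b$, and its fibers are open balls.
If $x\in X$ and $c\in b$, the fiber of $(x+c)/2$ lies in $X$. So some
$A$-definable fiber lies in $X$, and the claim holds.

Take a maximal chain of $A$-definable balls in $X$, and a point $a$ of its
intersection. If the chain has a least member, that ball isolates a type by the
claim, and we are done. Otherwise let $f\colon\R\to k\cup\Gamma$ be
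$A$-definable. By Fact~\ref{embedded}~iii) and compactness, there is a finite
set $Q$ which meets every ball on which $f$ is not constant. A maximal chain of
such balls consists of all those containing some point of $Q$. So there are
finitely many such chains, and the intersection of each is a ball, by
o-minimality of $\Gamma$. These intersections are algebraic over $A$, hence
$A$-definable because of the ordering. None of them can lie in all members of
our original chain. So $f$ is constant on some member, and $f(a)\in\dcl(A)$.
Thus it is harmless to adjoin $a$.
\end{proof}

\subsection{Domination for imaginaries}

\begin{theorem}\label{sorted}
Let $C$ be a maximal substructure, and let $A,B\subseteq\R^{\eq}$ be small sets
containing $C$. Assume one of the following:
\begin{enumerate}[(a)]
\item every cut of $\Gamma_C$ is a ball cut;
\item $\Gamma(A)=\Gamma_C$ or $\Gamma(B)=\Gamma_C$;
\item $T$ is polynomially bounded and split.
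\end{enumerate}
Then $A\ind_CB$ if and only if $k(A)\Gamma(A)\ind_Ck(B)\Gamma(B)$, and in that
case
\[
 \tp(A/Ck(B)\Gamma(B))\vdash\tp(A/B).
\]
In particular, under {\rm(a)} or {\rm(c)} every type over $C$ is dominated by
the value group and residue field.
\end{theorem}

\begin{proof}
Independence of $A$ from $B$ passes to their definable closures. Conversely,
assume $k(A)\Gamma(A)\ind_Ck(B)\Gamma(B)$. Let $L$ and $M$ be resolutions of
$A$ and $B$ as in Proposition~\ref{resolution}. Corollary~\ref{dom}~i) gives
$L\ind_CM$ and $\tp(L/Ck(B)\Gamma(B))\vdash\tp(L/M)$. Both conclusions follow,
since $A\subseteq\dcl(L)$ and $B\subseteq\dcl(M)$.
\end{proof}

\end{document}
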